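\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ot}{\otimes}
\newcommand{\rHC}{\overline{HC}}

\title[Numerically trivial spherical objects]{An exact Calabi-Yau algebra of dimension three has infinitely many numerically trivial spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Li conjectured that a Lagrangian sphere in a Weinstein manifold is homologically non-trivial whenever the wrapped Fukaya category is exact Calabi-Yau. We show that the categorical form of this conjecture is false. We give a graded quiver with potential whose Ginzburg algebra is exact $3$-Calabi-Yau and has infinitely many pairwise orthogonal spherical objects, each with Euler characteristic zero against every perfect module. We also show that no Ginzburg algebra of dimension $n\not\equiv 3 \pmod 4$ has such an object. The geometric conjecture itself is not decided here.
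\end{abstract}

\maketitle

\section*{Introduction}

A Lagrangian sphere of even dimension has self-intersection $\pm2$, so its homology class is non-zero. In odd dimension the intersection form gives no information. The algebraic counterpart of a Lagrangian sphere is a spherical object of a Calabi-Yau category \cite{SeidelThomas}, and the same difficulty arises there: in odd dimension the Euler form is skew-symmetric.

P.~Seidel overcame this difficulty in the presence of an additional symmetry. He used a circle action on the category to prove that Lagrangian spheres in Milnor fibres of type $A_m$ are homologically non-trivial \cite{SeidelAm}. The infinitesimal form of this symmetry is a dilation \cite{SeidelSolomon}, that is, a class of degree one which the Batalin-Vilkovisky operator sends to the unit. A dilation bounds the number of pairwise disjoint Lagrangian spheres \cite{SeidelDisjoint}.

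A weaker condition is that the Calabi-Yau structure be \emph{exact}, which means that it comes from cyclic homology through Connes' operator \cite{VdB}. Y.~Li \cite{Li} studied Weinstein manifolds whose wrapped Fukaya category is exact Calabi-Yau. He proved under further hypotheses that their odd dimensional Lagrangian spheres are homologically non-trivial, and he conjectured that exactness suffices. The homology class of a closed Lagrangian is determined by its intersection numbers with the cocores, and these are Euler characteristics of Floer cohomology. The conjecture therefore has the following categorical form.

\smallskip
\emph{Let $L$ be a spherical object over a smooth exact Calabi-Yau dg algebra. Is there a perfect module $P$ with $\chi(P,L)\neq0$?}
\smallskip

Our main result answers this question in the negative.

\begin{Thm}\label{Thm:Main}
Let $Q$ be the graded quiver with one vertex and three loops $h,e,f$ of degrees $0,1,-1$, and let $\Gamma$ be the Ginzburg algebra of dimension $3$ of the potential
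$$W=hef+hfe-ef-\tfrac13h^3 .$$
Then $\Gamma$ is homologically smooth and exact $3$-Calabi-Yau. There are dg modules $L_1,L_2,\dots$, with $\dim_kL_m=2m$, such that
\begin{enumerate}
\item each $L_m$ is spherical, and $\RHom_\Gamma(L_m,L_{m'})=0$ for $m\neq m'$;
\item $\chi(P,L_m)=0$ for every perfect dg $\Gamma$-module $P$ and every $m$.
\end{enumerate}
\end{Thm}

Assertion (2) concerns all perfect modules, so it does not depend on a choice of generator. The next result shows that the dimension cannot be lowered.

\begin{Thm}\label{Thm:Parity}
Let $n\geq2$ with $n\not\equiv3\pmod4$. Every spherical object over the $n$-dimensional Ginzburg algebra of a finite graded quiver with potential has non-zero dimension vector.
\end{Thm}

Section~\ref{Sec:Ginzburg} recalls Ginzburg algebras and the self-dual complex which computes extensions between their modules. In Section~\ref{Sec:Modules} we construct the modules $L_m$. In Section~\ref{Sec:Cyclic} we decompose the cyclic homology of $\Gamma$ according to the eigenvalues of the inner derivation $[h,-]$, and show that only the eigenvalue zero contributes. This gives both the exactness and the vanishing of the Euler characteristics. Section~\ref{Sec:Proof} proves the two theorems, and Section~\ref{Sec:Examples} contains an application and some examples.

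Throughout, $k$ is a field of characteristic zero. Gradings are cohomological, and the Koszul sign rule is in force.

\begin{Rem}
We do not prove or disprove Li's conjecture for manifolds: we do not realise $\Gamma$ as a wrapped Fukaya category in which some $L_m$ is an embedded sphere. Theorem~\ref{Thm:Main} shows that the conjecture cannot be deduced from the exact Calabi-Yau structure alone. Our quiver has arrows of both positive and negative degree, as Chekanov-Eliashberg algebras may have. We leave open the case of quivers concentrated in degree zero, and we do not treat the dimensions $n=7,11,\dots$.
\end{Rem}

\section{Ginzburg algebras and their finite dimensional modules}\label{Sec:Ginzburg}

\subsection{Exact Calabi-Yau algebras}

A dg algebra $\Gamma$ is \emph{homologically smooth} if it is perfect as a bimodule. A class in $HH_n(\Gamma)$ then defines a morphism $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)[n]\to\Gamma$. The algebra is \emph{$n$-Calabi-Yau} if some class gives an isomorphism.

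\begin{Def}[\cite{VdB}]
An $n$-Calabi-Yau algebra is \emph{exact} if such a class can be chosen in the image of Connes' operator $B\colon HC_{n-1}(\Gamma)\to HH_n(\Gamma)$.
\end{Def}

A dg module $L$ with finite dimensional total cohomology is \emph{spherical} if $\RHom_\Gamma(L,L)\simeq k\oplus k[-n]$. For a perfect module $P$ we write $\chi(P,L)$ for the Euler characteristic of $\RHom_\Gamma(P,L)$.

\subsection{Graded quivers with potential}

Let $Q$ be a finite graded quiver with vertex idempotents $1_i$, and put $E=\bigoplus_ik1_i$. A potential is an element $W$ of degree $3-n$ of $kQ$ modulo graded commutators. The cyclic derivative $\partial_xW$ is obtained by rotating each occurrence of the arrow $x$ to the front, with the Koszul sign, and deleting it.

The \emph{Ginzburg algebra} $\Gamma=\Gamma_n(Q,W)$ \cite{Ginzburg,Keller} is the graded path algebra with the following generators:
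\begin{itemize}
\item the arrows $x$ of $Q$;
\item reversed arrows $x^*$ of degree $2-n-|x|$;
\item a loop $t_i$ of degree $1-n$ at each vertex.
\end{itemize}
Its differential is given by
$$dx=0,\qquad dx^*=\pm\partial_xW,\qquad dt_i=1_i\Big(\sum_x\pm[x,x^*]\Big)1_i .$$
The signs are the usual ones, which make $d^2=0$. Our arguments do not depend on the convention chosen.

\begin{Thm}[B.~Keller, M.~Van den Bergh {\cite[Section 6 and Appendix]{Keller}}]\label{Thm:Keller}
The algebra $\Gamma_n(Q,W)$ is homologically smooth and $n$-Calabi-Yau.
\end{Thm}

Since $\Gamma$ is cofibrant, an action on a complex can be transferred to its cohomology. Hence a dg module with finite dimensional total cohomology is quasi-isomorphic to a finite dimensional one. The \emph{dimension vector} of such a module $L$ is the family of Euler characteristics $\chi(1_iL)=\chi(\Gamma1_i,L)$.

\subsection{The complex of extensions}

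Let $L$ and $L'$ be finite dimensional dg modules. The standard bimodule resolution of a path algebra shows that $\RHom_\Gamma(L,L')$ is computed by
$$C(L,L')=\Hom_E(L,L')\oplus\operatorname{Der}_E\big(\Gamma,\Hom_k(L,L')\big)[-1].$$
This is the cocone of the map which sends an element to its inner derivation. We write $\delta$ for its differential. A derivation is determined by its values on the generators, so
$$C(L,L')=C_{(0)}\oplus C_{(1)}\oplus C_{(2)}\oplus C_{(3)}$$
as a graded vector space. Here $C_{(0)}=\Hom_E(L,L')$, and the other three summands record the values on the $x$, the $x^*$ and the $t_i$ respectively. We call these summands the \emph{rows}.

The algebra $\Gamma$ is the cobar construction of the dual of a finite dimensional cyclic $A_\infty$-algebra. Finite dimensional dg modules are twisted complexes over this algebra, and they inherit its cyclic structure; see \cite[Sections 3 and 8]{KS} and \cite{VdB}. We use this in the following form.

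\begin{Prop}\label{Prop:Pairing}
The supertrace of the composition defines a perfect pairing
$$\langle-,-\rangle\colon C^j(L,L')\ot C^{n-j}(L',L)\to k,$$
under which the row $C_{(i)}$ is dual to the row $C_{(3-i)}$. It satisfies
$$\langle\alpha,\gamma\rangle=(-1)^{|\alpha||\gamma|}\langle\gamma,\alpha\rangle,\qquad
\langle\delta\alpha,\gamma\rangle=-(-1)^{|\alpha|}\langle\alpha,\delta\gamma\rangle .$$
\end{Prop}

Now let $n=3$, and let $A=kQ/(\partial_xW)_x$ be the Jacobian algebra, which is graded. A graded $A$-module becomes a dg $\Gamma$-module with zero differential when the $x^*$ and the $t_i$ act by zero. In the next lemma, $\Hom_A$ and $\Ext^1_A$ are taken in the category of ungraded modules.

\begin{Lem}\label{Lem:Rows}
Let $L$ and $L'$ be finite dimensional graded $A$-modules such that $\Ext^1_A(L,L')=0=\Ext^1_A(L',L)$. Then there is an isomorphism of graded vector spaces
$$H^*C(L,L')\cong\Hom_A(L,L')\oplus\Hom_A(L',L)^*[-3].$$
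\end{Lem}

\begin{proof}
The modules have zero differential, and the $x^*$ and $t_i$ act by zero. Hence $\delta$ maps each row to the next one, and the cohomology is the direct sum of its parts in the four rows.

A cocycle of degree $j$ in $C_{(0)}$ is a map $c$ with $cx=(-1)^{j|x|}xc$ for all arrows $x$. A cocycle in $C_{(1)}$ is a derivation $\theta\colon kQ\to\Hom_k(L,L')$ of some degree $j$ which kills the relations. It satisfies
$$\theta(ab)=\theta(a)b+(-1)^{j|a|}a\theta(b).$$

Let $\pi$ act by $(-1)^i$ on the degree $i$ part of $L'$. Then $c\mapsto\pi^jc$ and $\theta\mapsto\pi^j\theta$ remove these signs, and they take inner derivations to inner derivations. So the cohomology is $\Hom_A(L,L')$ in row $0$ and $\Ext^1_A(L,L')$ in row $1$.

By Proposition~\ref{Prop:Pairing}, the cohomology in rows $2$ and $3$ is dual to that of $C(L',L)$ in rows $1$ and $0$.
\end{proof}

\section{A family of spherical modules}\label{Sec:Modules}

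In this section and the next, $Q$, $W$ and $\Gamma$ are as in Theorem~\ref{Thm:Main}.

\subsection{The Jacobian algebra}

The arrows $e$ and $f$ are odd. Therefore $hfe=-ehf$, $hef=-fhe$ and $ef=-fe$ modulo graded commutators, and
$$\partial_hW=ef+fe-h^2,\qquad\partial_eW=fh-hf-f,\qquad\partial_fW=eh-he+e .$$
So $A$ is generated by $h,e,f$ with the relations
\begin{equation}\label{Eq:Relations}
he=e(h+1),\qquad hf=f(h-1),\qquad ef+fe=h^2 .
\end{equation}
It is an anticommuting version of the algebras similar to $U(\mathfrak{sl}_2)$ studied by S.~P.~Smith \cite{Smith}. The first two relations show that the grading is inner:
\begin{equation}\label{Eq:Inner}
ha-ah=|a|\,a\qquad\text{for every homogeneous }a\in A .
\end{equation}

Put $g(u)=u(u+1)/2$, so that $g(u-1)+g(u)=u^2$. The following element is the analogue of Le\'sniewski's square root of the Casimir element of $\mathfrak{osp}(1|2)$ \cite{Lesniewski}.

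\begin{Lem}\label{Lem:Centre}
Let $z=fe-g(h)$. Then $z^2$ lies in the centre of the ungraded algebra $A$.
\end{Lem}

\begin{proof}
The element $z$ commutes with $h$ by \eqref{Eq:Inner}. By \eqref{Eq:Relations},
\begin{align*}
ze&=(h^2-ef)e-g(h)e=g(h-1)e-efe=e\,g(h)-efe=-ez,\\
zf&=f(h^2-fe)-f\,g(h-1)=f\big(g(h)-fe\big)=-fz .
\end{align*}
Hence $z^2$ commutes with all three generators.
\end{proof}

\subsection{The modules $L_m$}

Fix $m\geq1$. For $0\leq i\leq2m$ put
$$\mu_i=i-m-\tfrac12,\qquad c_i=g(\mu_i)-(-1)^ig(\mu_0).$$
We have $g(\mu_i)=\frac12\big((i-m)^2-\frac14\big)$. Consequently
\begin{equation}\label{Eq:c}
c_0=c_{2m}=0,\qquad c_{i-1}+c_i=\mu_i^2\quad(1\leq i\leq2m).
\end{equation}

\begin{Def}
The graded vector space $L_m$ has a basis $v_1,\dots,v_{2m}$ with $|v_i|=i$. We put $v_0=v_{2m+1}=0$ and define
$$hv_i=\mu_iv_i,\qquad ev_i=v_{i+1},\qquad fv_i=c_{i-1}v_{i-1}.$$
\end{Def}

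By \eqref{Eq:c} the relations \eqref{Eq:Relations} hold, so $L_m$ is a graded $A$-module. Its Euler characteristic is $\sum_{i=1}^{2m}(-1)^i=0$.

\begin{Prop}\label{Prop:Rigid}
For all $m,m'\geq1$ we have $\Ext^1_A(L_m,L_{m'})=0$. Moreover $\End_A(L_m)=k$, and $\Hom_A(L_m,L_{m'})=0$ if $m\neq m'$.
\end{Prop}

\begin{proof}
We have $zv_i=(c_i-g(\mu_i))v_i=-(-1)^ig(\mu_0)v_i$. So the central element $z^2$ acts on $L_m$ by the scalar $\frac14(m^2-\frac14)^2$. These scalars are distinct for distinct $m$, which settles the case $m\neq m'$.

An endomorphism of $L_m$ commutes with $h$, whose eigenvalues are distinct, so it is diagonal. It also commutes with $e$, so it is a scalar.

Let $X$ be an extension of $L_m$ by itself. Equivalently, $X$ is a module over $A\ot k[\varepsilon]$, with $\varepsilon^2=0$, which is free over $k[\varepsilon]$ and satisfies $X/\varepsilon X=L_m$. Let $X_i$ be the generalised eigenspace of $h$ for $\mu_i$, where $1\leq i\leq 2m$. Each $X_i$ is free of rank one over $k[\varepsilon]$. By \eqref{Eq:Relations},
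$$eX_i\subseteq X_{i+1},\qquad fX_i\subseteq X_{i-1},\qquad eX_{2m}=0=fX_1 .$$

Choose $w_1\in X_1$ lifting $v_1$, and put $w_i=e^{i-1}w_1$. Then $w_i$ lifts $v_i$ and generates $X_i$. There is a scalar $\lambda\in k$ with $hw_1=(\mu_1+\lambda\varepsilon)w_1$, and hence $hw_i=(\mu_i+\lambda\varepsilon)w_i$ for all $i$. Write $fw_{i+1}=\tilde c_iw_i$ with $\tilde c_i\in k[\varepsilon]$ for $1\leq i<2m$, and put $\tilde c_0=\tilde c_{2m}=0$. The last relation in \eqref{Eq:Relations} gives
$$\tilde c_{i-1}+\tilde c_i=\mu_i^2+2\lambda\mu_i\varepsilon\qquad(1\leq i\leq2m).$$
The alternating sum of the left hand sides is zero. Comparing the coefficients of $\varepsilon$, we get
$$0=2\lambda\sum_{i=1}^{2m}(-1)^i\mu_i=2\lambda m .$$
So $\lambda=0$, and then $\tilde c_i=c_i$ by induction on $i$. The $k$-span of the $w_i$ is therefore a submodule which splits the extension.
\end{proof}

\section{The cyclic homology of $\Gamma$}\label{Sec:Cyclic}

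\subsection{Comparison with the Jacobian algebra}

Define the \emph{level} of the generators to be $0$ for $h,e,f$, to be $1$ for $h^*,e^*,f^*$, and to be $2$ for $t$. The differential lowers the level by one, and the homology of $\Gamma$ in level zero is $A$.

Define an increasing filtration on $\Gamma$ by giving $h,e,f$ the orders $1,2,2$, giving $h^*,e^*,f^*$ the orders $4,3,3$, and giving $t$ the order $5$. The differential preserves this filtration. The associated graded dg algebra is $\Gamma_0=\Gamma_3(Q,hef+hfe)$, whose Jacobian algebra is
$$A_0=k\langle h,e,f\rangle/(he-eh,\ hf-fh,\ ef+fe).$$

\begin{Lem}\label{Lem:Formal}
The projection $\Gamma\to A$ is a quasi-isomorphism, and $\operatorname{gr}A=A_0$ for the induced filtration.
\end{Lem}

\begin{proof}
Let $V$ be the span of $h,e,f$, and let $R\subset V\ot V$ be the space of relations of $A_0$. The algebra $A_0$ is a skew polynomial ring in three variables. So it is Koszul, and its Koszul dual coalgebra has the components
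$$k,\quad V,\quad R,\quad (V\ot R)\cap(R\ot V),$$
of dimensions $1,3,3,1$. The cobar construction of this coalgebra resolves $A_0$.

The differential of $\Gamma_0$ maps $h^*,e^*,f^*$ to a basis of $R$. The cycles among the linear combinations of the words $xy^*$ and $y^*x$, with $x,y\in\{h,e,f\}$, form a space isomorphic to $(V\ot R)\cap(R\ot V)$. The element $dt$ is a non-zero cycle of this form. So $\Gamma_0$ is isomorphic to the cobar construction, and its homology is $A_0$, concentrated in level zero.

The filtration of $\Gamma$ is exhaustive and bounded below. Its spectral sequence is concentrated in a single level, so it degenerates. Both assertions follow.
\end{proof}

\subsection{Decomposition by the eigenvalues of $[h,-]$}

We regard $A$ as a dg algebra with zero differential. Its Hochschild and cyclic complexes are bigraded. A chain $a_0\ot\cdots\ot a_\ell$ has \emph{length} $\ell$ and \emph{weight} $w=\sum|a_i|$, and its homological degree is $\ell-w$. We write $HH_{\ell,w}$ and $HC_{\ell,w}$ for the corresponding parts of the homology.

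The algebra $A$ is augmented by $h,e,f\mapsto0$, so $HC_*(A)=HC_*(k)\oplus\rHC_*(A)$.

\begin{Lem}\label{Lem:Weight}
If $w\neq0$, then $HH_{\ell,w}(A)=0=HC_{\ell,w}(A)$ for all $\ell$.
\end{Lem}

\begin{proof}
Consider the operator
$$s(a_0\ot\cdots\ot a_\ell)=\sum_{i=0}^\ell(-1)^i\,a_0\ot\cdots\ot a_i\ot h\ot a_{i+1}\ot\cdots\ot a_\ell .$$
Up to a global sign, $bs+sb$ is the action of the derivation $[h,-]$ on chains \cite[Section 1.3]{Loday}. The usual computation applies because $h$ has degree zero.

By \eqref{Eq:Inner}, this action is multiplication by $w$ on the chains of weight $w$. So the Hochschild complex is contractible in each weight $w\neq0$. Connes' exact sequence preserves the weight, and induction on $\ell$ gives the assertion for cyclic homology.
\end{proof}

The next proof follows J.~Block's argument for filtered algebras \cite{Block}.

\begin{Lem}\label{Lem:Length}
If $\ell\geq3$, then $\rHC_{\ell,w}(A)=0$ for all $w$.
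\end{Lem}

\begin{proof}
The Koszul bimodule resolution of $A_0$ has length three. So $HH_{\ell,w}(A_0)=0$ for $\ell\geq4$.

The algebra $A_0$ is positively graded by the order. By T.~Goodwillie's theorem, the periodicity operator therefore vanishes on $\rHC(A_0)$; see \cite{Goodwillie} and \cite[Section 4.1]{Loday}. Hence
$$B\colon\rHC_{\ell,w}(A_0)\to HH_{\ell+1,w}(A_0)$$
is injective, and $\rHC_{\ell,w}(A_0)=0$ for $\ell\geq3$.

The reduced cyclic complex of $A$ has an exhaustive filtration which is bounded below. By Lemma~\ref{Lem:Formal}, the associated graded complex is the reduced cyclic complex of $A_0$. The assertion follows.
\end{proof}

\begin{Prop}\label{Prop:HC}
For $j\geq3$, the unit induces an isomorphism $HC_j(k)\cong HC_j(\Gamma)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lem:Formal} we have $\rHC_j(\Gamma)=\bigoplus_{\ell-w=j}\rHC_{\ell,w}(A)$. The summands with $w\neq0$ vanish by Lemma~\ref{Lem:Weight}. The summand with $w=0$ has $\ell=j\geq3$, so it vanishes by Lemma~\ref{Lem:Length}.
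\end{proof}

\subsection{Euler characteristics}

Cyclic homology is a functor on dg categories. It is invariant under passage from $\Gamma$ to the category of perfect modules, and it is additive on triangles of functors \cite{KellerHC}. In particular, tensoring with a finite dimensional complex acts on $HC_*(k)$ as multiplication by its Euler characteristic.

\begin{Cor}\label{Cor:Rank}
For each perfect dg $\Gamma$-module $P$ there is a scalar $r(P)\in k$ such that
$$\chi(P,L)=r(P)\,\chi(L)$$
for every finite dimensional dg $\Gamma$-module $L$.
\end{Cor}

\begin{proof}
The perfect right module $P^\vee=\RHom_\Gamma(P,\Gamma)$ defines a functor from $\per k$ to perfect right $\Gamma$-modules. It induces a map $\alpha_P\colon HC_4(k)\to HC_4(\Gamma)$. The functor $-\ot^{\mathbf L}_\Gamma L$ induces a map $\beta_L\colon HC_4(\Gamma)\to HC_4(k)$.

Since $P^\vee\ot^{\mathbf L}_\Gamma L\simeq\RHom_\Gamma(P,L)$, the composite $\beta_L\alpha_P$ is multiplication by $\chi(P,L)$ on $HC_4(k)=k$. By Proposition~\ref{Prop:HC}, the map $\alpha_\Gamma$ is an isomorphism. So $\alpha_P=r(P)\alpha_\Gamma$ for some scalar $r(P)$. Now apply $\beta_L$.
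\end{proof}

\section{Proof of the main results}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Theorem~\ref{Thm:Keller}, the algebra $\Gamma$ is homologically smooth and $3$-Calabi-Yau. Consider the part
$$HC_2(\Gamma)\xrightarrow{\ B\ }HH_3(\Gamma)\longrightarrow HC_3(\Gamma)$$
of Connes' exact sequence. The last term is $HC_3(k)=0$ by Proposition~\ref{Prop:HC}. So $B$ is surjective, and $\Gamma$ is exact.

Lemma~\ref{Lem:Rows} and Proposition~\ref{Prop:Rigid} give
$$\RHom_\Gamma(L_m,L_m)\simeq k\oplus k[-3],\qquad\RHom_\Gamma(L_m,L_{m'})=0\quad(m\neq m').$$
This is (1).

Since $\chi(L_m)=0$, Corollary~\ref{Cor:Rank} shows that the integer $\chi(P,L_m)$ is zero in $k$. As $k$ has characteristic zero, this is (2).
\end{proof}

The second proof is an algebraic version of the classical argument with the Kervaire semi-characteristic. The same parity underlies the orientation data of \cite{KS}.

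\begin{proof}[Proof of Theorem~\ref{Thm:Parity}]
Suppose that $L$ is a finite dimensional spherical module with dimension vector zero, and put $C=C(L,L)$. Up to shifts, $C$ is a direct sum of spaces $\Hom_k(1_iL,1_jL)$. Each of these has Euler characteristic zero, so $\chi(C)=0$. If $n$ is even, this contradicts $\chi(k\oplus k[-n])=2$.

Now let $n=2r+1$ with $r$ even. By Proposition~\ref{Prop:Pairing}, for $\alpha,\gamma\in C^r$ we have
$$\langle\delta\alpha,\gamma\rangle=-\langle\alpha,\delta\gamma\rangle=-\langle\delta\gamma,\alpha\rangle .$$
So $\delta^r\colon C^r\to C^{r+1}$ is the map associated with a skew-symmetric form, and its rank is even. Therefore
$$1=\sum_{j\leq r}\dim H^j(C)=\sum_{j\leq r}\dim C^j-2\sum_{j<r}\rk\delta^j-\rk\delta^r\equiv\sum_{j\leq r}\dim C^j\pmod2 .$$
By duality, the last sum equals $\frac12\dim C=\dim C_{(0)}+\dim C_{(1)}$. Putting $d_i=\dim1_iL$, this number is
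$$\sum_id_i^2+\sum_{x\colon i\to j}d_id_j .$$
Each $d_i$ is even, because $\chi(1_iL)=0$. This is a contradiction.
\end{proof}

\section{Examples}\label{Sec:Examples}

\subsection{Spherical twists}

Let $\Gamma$ be as in Theorem~\ref{Thm:Main}. Since $\Gamma$ is smooth, each $L_m$ is perfect. The associated twist \cite{SeidelThomas} is the autoequivalence
$$T_m(X)=\operatorname{Cone}\big(\RHom_\Gamma(L_m,X)\ot L_m\to X\big)$$
of $\per\Gamma$.

\begin{Cor}
The twists $T_m$, for $m\geq1$, generate a free abelian group of infinite rank. This group acts trivially on $K_0(\per\Gamma)$.
\end{Cor}

\begin{proof}
Twists along orthogonal objects commute. We have $T_m(L_m)\simeq L_m[-2]$, and $T_m(L_{m'})\simeq L_{m'}$ for $m'\neq m$. So the $T_m$ satisfy no further relation.

For a perfect module $X$, Calabi-Yau duality and Theorem~\ref{Thm:Main} give $\chi(L_m,X)=-\chi(X,L_m)=0$. Hence $[T_mX]=[X]$.
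\end{proof}

\subsection{Related algebras}

\begin{Ex}
The algebra $U(\mathfrak{sl}_2)$, placed in degree zero, is a well known $3$-Calabi-Yau algebra defined by a potential. By Whitehead's lemmas, its finite dimensional simple modules are spherical and pairwise orthogonal. So infinite orthogonal families occur already here. These modules have positive Euler characteristic against the free module, and the new feature of Theorem~\ref{Thm:Main} is assertion (2).
\end{Ex}

\begin{Ex}
Replace $\frac13h^3$ in $W$ by a primitive of a polynomial $p(h)$. The last relation in \eqref{Eq:Relations} becomes $ef+fe=p(h)$. Consider modules with a basis $v_1,\dots,v_{2m}$ such that $ev_i=v_{i+1}$ and $hv_i=(\lambda+i)v_i$. Such a module exists exactly when $\lambda$ is a root of
$$p_m(u)=\sum_{i=1}^{2m}(-1)^ip(u+i).$$
The proofs of Proposition~\ref{Prop:Rigid} and Lemma~\ref{Lem:Rows} show that it is spherical when the root is simple.

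For $p(h)=h$ the Jacobian algebra is $U(\mathfrak{osp}(1|2))$, and $p_m=m$ has no root. For every quadratic $p$, the polynomial $p_m$ has degree one. So every quadratic $p$ gives a spherical module of Euler characteristic zero in each positive even dimension.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Block} J.~Block, \emph{Cyclic homology of filtered algebras}, $K$-Theory \textbf{1} (1987), 515--518.

\bibitem{Ginzburg} V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem{Goodwillie} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{KellerHC} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

\bibitem{Keller} B.~Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M.~Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011), 125--180; erratum, arXiv:1809.01126.

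\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Lesniewski} A.~Le\'sniewski, \emph{A remark on the Casimir elements of Lie superalgebras and quantized Lie superalgebras}, J. Math. Phys. \textbf{36} (1995), 1457--1461.

\bibitem{Li} Y.~Li, \emph{Exact Calabi-Yau categories and odd-dimensional Lagrangian spheres}, Quantum Topol. \textbf{15} (2024), 123--227.

\bibitem{Loday} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren der Mathematischen Wissenschaften 301, Springer, 1992.

\bibitem{SeidelAm} P.~Seidel, \emph{Lagrangian homology spheres in $(A_m)$ Milnor fibres via $\mathbb C^*$-equivariant $A_\infty$-modules}, Geom. Topol. \textbf{16} (2012), 2343--2389.

\bibitem{SeidelDisjoint} P.~Seidel, \emph{Disjoinable Lagrangian spheres and dilations}, Invent. Math. \textbf{197} (2014), 299--359.

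\bibitem{SeidelSolomon} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. \textbf{22} (2012), 443--477.

\bibitem{SeidelThomas} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Smith} S.~P.~Smith, \emph{A class of algebras similar to the enveloping algebra of $\mathfrak{sl}(2)$}, Trans. Amer. Math. Soc. \textbf{322} (1990), 285--314.

\bibitem{VdB} M.~Van den Bergh, \emph{Calabi-Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\end{thebibliography}

\end{document}
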